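# Asymptotic Compatibility between Stability and Strategy-Proofness under Single-Peaked Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the marriage problem, no stable matching rule is strategy-proof for both sides, even when all preferences are single-peaked. We show that on the single-peaked domain this conflict vanishes in large markets. With $n$ agents on each side, there is a deterministic rule that is exactly strategy-proof for all men and all women and leaves only $O(n^{2-1/400})$ of the $n^2$ pairs blocking, at every single-peaked profile. An explicit lottery over weakly group strategy-proof rules attains the same bound in expectation. A linear number of blocking pairs is unavoidable.

## 1 Introduction

Roth (1982) showed that no matching rule is both stable (Gale and Shapley, 1962) and strategy-proof for the two sides of a market. In voting, the classical escape from such an impossibility is to assume single-peaked preferences (Black, 1948). In matching, this escape appears to be closed. Mandal (2025) shows that a rich and anonymous single-peaked domain admits a stable and strategy-proof rule only if one side satisfies the top dominance condition of Alcalde and Barberà (1994). Each agent on that side is then confined to $n$ of the $2^{n-1}$ single-peaked preferences.

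These results treat one blocking pair as a failure. They do not say how much instability a designer must accept to make truth-telling dominant for everyone. The usual way to obtain strategy-proofness is to ignore the reports of one side, and this is costly. Suppose that the women's reports are ignored and that all men rank the women from left to right. Any two matched pairs then produce a blocking pair either when all women rank the men from left to right, or when they all do so from right to left. One of these two single-peaked profiles has at least $n(n-1)/4$ blocking pairs.

This paper shows that a rule that listens to both sides can make the share of blocking pairs tend to zero.

### 1.1 Overview of the results

Theorem 1 gives a deterministic strategy-proof rule on the whole single-peaked domain with $O(n^{2-1/400})$ blocking pairs at every profile. No distribution of preferences is assumed, and the incentive constraints hold exactly. Theorem 2 obtains the same bound in expectation from an explicit lottery over weakly group strategy-proof rules. Proposition 2 shows that the exponent cannot fall below $1$.

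The construction has four parts.

1. Each agent is granted a few random locations on the opposite side. The probabilities are chosen so that the demands of the two sides balance. Few pairs block if almost everyone does as well as at his favorite granted location.
2. At each granted location, a *guard* is held for the agent. A guard is a potential partner whose own report is ignored. By single-peakedness, everyone better than the agent's best guard lies between the two guards around his peak. He therefore has no reason to misreport this interval, however the rule uses the information.
3. Only a few agents can be sacrificed as guards. Since an interval has two ends, each agent can receive one proposal from one end and make proposals at the other. A suitable proposal procedure is strategy-proof and pairs almost all agents without using their guards.
4. The demand forecast and the random draws that concern an agent are derived from reports in other parts of the market. This makes the rule deterministic.

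### 1.2 Related literature

The closest quantitative result is due to Kuwahara and Sugano (2026). For unrestricted preferences, they prove that the smallest worst-case number of blocking pairs of a weakly group strategy-proof rule is $\lfloor (n-1)^2/2\rfloor$. They ask whether quadratic growth persists under individual strategy-proofness. Theorem 1 shows that it does not on the single-peaked domain. We do not settle their question for unrestricted preferences.

Sugano (2025) and Ravindranath et al. (2021) study the trade-off through linear programming and machine learning, respectively. Measuring instability by the share of blocking pairs follows Eriksson and Häggström (2008). Work on large markets usually keeps stability and relaxes incentives, under assumptions on how preferences are drawn (Immorlica and Mahdian, 2005; Kojima and Pathak, 2009; Ashlagi, Kanoria and Leshno, 2017). We know of no earlier deterministic strategy-proof rule with a subquadratic guarantee on the single-peaked domain.

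Several ingredients are borrowed. The balance equations are in the spirit of the supply-and-demand models of Azevedo and Leshno (2016) and Arnosti (2022), and we analyze them by a standard gross-substitutes argument. Forecasting from a sample comes from Goldberg, Hartline and Wright (2001). Aggarwal et al. (2011) replace randomness by other agents' reports, and Ben-Zwi, Newman and Wolfovitz (2015) use the local lemma for that purpose, as we do. Our proposal procedure is an adaptive relative of stable matching on a fixed tree (Pápai, 2004; Kuwahara and Sugano, 2026).

### 1.3 Organization of the paper

Section 2 sets out the model. Section 3 describes the rule on which both theorems rest, and Section 4 states them. Section 5 considers trees, and Section 6 concludes. The main proofs are in the appendices.

## 2 Preliminaries

### 2.1 Model

There are men $m_1\prec\dots\prec m_n$ and women $w_1\prec\dots\prec w_n$, where $\prec$ denotes the prior ordering of each side. We treat the sides alike and use "he" for an agent of either side.

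Each agent $a$ has a strict preference $P_a$ over the opposite side, with weak part $R_a$ and most preferred element, or *peak*, $\tau(P_a)$. The preference is **single-peaked** if $b\mathrel{P_a}c$ whenever $\tau(P_a)\preceq b\prec c$ or $c\prec b\preceq\tau(P_a)$. The **maximal single-peaked domain** $\mathcal S_n$ consists of all profiles of such preferences.

We use three standard facts. Upper contour sets of a single-peaked preference are intervals. Its restriction to a subset is single-peaked. There are $2^{k-1}$ single-peaked preferences over $k$ agents.

### 2.2 Matching rules, blocking pairs and incentives

A **matching** $\mu$ pairs the men and the women one to one. A pair $(m,w)$ **blocks** $\mu$ at $P$ if $w\mathrel{P_m}\mu(m)$ and $m\mathrel{P_w}\mu(w)$. Let $\beta(\mu,P)$ be the number of blocking pairs, so that $\mu$ is stable when $\beta(\mu,P)=0$. A **matching rule** $\varphi$ selects a matching at each profile.

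**Definition 1.** A rule is **weakly group strategy-proof** if no nonempty coalition can make all its members strictly better off by changing their reports within the domain. It is **strategy-proof** if this holds for coalitions of one agent.

Coalitions may contain agents from both sides.

## 3 Guarded proposals: A weakly group strategy-proof rule

### 3.1 Districts, streets and forecasts

Let $d=\lfloor n^{1/400}\rfloor$. We assume that $d$ exceeds a large absolute constant, since smaller markets are covered by the constants in our bounds. All constants in $O(\cdot)$ are absolute. Put
$$L=K=d^7,\quad F=LK,\quad p=d/L,\quad \kappa=d^{-5},\quad \ell=d^5,\quad B=d^{16},\quad D=d^{38},$$
and let $q$ be the power of two in $[d^{156},2d^{156})$.

For bookkeeping, we call $(m_i,w_i)$ *couple* $i$. We may assume that $Fq^2$ divides $n$. Otherwise, match the members of each of fewer than $4d^{326}$ couples to one another, and delete them from all preferences. This preserves incentives and costs $O(n^2/d)$ blocking pairs. Keeping $d$ unchanged, we still have $n\ge d^{400}/2$.

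Divide each side into $L$ equal intervals, called **districts**. Divide each district into $K$ equal intervals, called **streets**. The letters $x,y,z$ denote districts, and $u,v$ denote streets.

A preference $Q$ ranks the opposite districts by their worst members. Let $U_Q(y)$ be the set of districts ranked above $y$.

A **forecast** $\pi$ gives, for each street $u$, a nonempty finite list $\pi_u$ of single-peaked preferences over the opposite side. We write $Q\sim\pi_u$ for a uniformly chosen entry.

### 3.2 Gates

A system of **weights** assigns $t(x,y)\in[0,1]$ to each ordered pair of opposite districts, with $t(x,y)+t(y,x)=1$. An agent in district $x$ draws a set of **gate districts** as follows.

- With probability $1-1/d$, each opposite district $y$ is included independently with probability $p\,t(x,y)$.
- With probability $1/d$, one opposite district $y$ is chosen uniformly and is included with probability $t(x,y)$. No other district is included.

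For a street $u\subset x$, define
$$h(u,y)=\frac1{dL}+\Big(1-\frac1d\Big)\,p\;\mathbb E_{Q\sim\pi_u}\prod_{z\in U_Q(y)}\big(1-p\,t(x,z)\big).$$
Then $1/(dL)\le h(u,y)\le d/L$. Moreover, $t(x,y)h(u,y)$ is the probability that $y$ is the highest-ranked gate district under $Q\sim\pi_u$. Let $h(x,y)$ be the average of $h(u,y)$ over the streets of $x$. The weights are **balanced** if
$$t(x,y)\,h(x,y)=t(y,x)\,h(y,x)\qquad\text{for all opposite }x,y.\tag{1}$$

**Lemma 1.** *Every forecast $\pi$ has unique balanced weights $t^\pi$. If $\pi'$ is obtained by changing at most a fraction $\eta$ of the entries of each list, then $|t^\pi(x,y)-t^{\pi'}(x,y)|\le d^{16}\eta$ for all $x,y$.*

The proof is in Appendix A. From now on, we use the balanced weights. For a street $v\subset y$, put
$$\nu_{xy}(v)=\frac{h(v,x)}{K\,h(y,x)}.$$
This is a probability distribution on the streets of $y$, and each of its values is at most $d^2/K=\kappa$.

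In each gate district $y$, an agent in $x$ receives a **gate**, which consists of three streets. Partition $[0,1)$ into half-open intervals of lengths $\nu_{xy}(v)$, in the order of the streets, and draw $\xi$ uniformly from $[\kappa,1-\kappa)$. Let $v^-,v,v^+$ be the streets whose intervals contain $\xi-\kappa,\xi,\xi+\kappa$. They are distinct and appear in this order. We call $v$ the **post** of the gate, and $v^-,v^+$ its **doors**.

Besides his gates, each agent draws the following, all independently:

- whether he is a **reserve**, which has probability $1/d$;
- a uniform **batch** in $\{1,\dots,B\}$ and a uniform **layer** in $\{1,\dots,\ell\}$;
- a fair coin, showing "left" or "right";
- a **model preference**, taken from a uniform position in the list of his street.

An agent's **label** is a vector of independent uniform variables on $[0,1]$ that drives all these draws. The label and the forecast determine the draws, and the distribution of the label does not depend on the forecast.

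### 3.3 The rule

Fix a set of couples, called the **group**, a forecast, and a label for each agent in the group. The **guarded proposal rule** matches the group internally. It processes the batches in order. The **members** of a batch are the non-reserves who drew it and have at least one gate. All unspecified choices are made in order of index.

**Step 1 (guards).** A street is **closed** if it has fewer unmatched reserves than the batch has members. A member with no closed post is **active**. He acts on his report and receives one unmatched reserve from each of his posts as a **guard**. No two members of the batch share such a guard.

Every other member is a **proxy**. He acts on his model preference and uses the first agent of each post as a fictitious guard. In Steps 2 and 3, a member's preference is the one on which he acts.

**Step 2 (queues).** A member's guards $g_1\prec\dots\prec g_k$ divide the opposite side into the agents before $g_1$, the intervals $[g_j,g_{j+1})$, and the agents from $g_k$ onward. His **territory** is the part containing his peak.

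Its left door is the street $v^+$ of the gate at its left end. Its right door is the street $v^-$ of the gate at its right end. Both lie within the territory, and an outermost territory has only one of them. The door named by his coin is his **entrance**, and the other is his **exit**.

Queue $(i,v,u)$ lists the members of layer $i$ who live in street $v$ and have entrance $u$. A member of layer $i$ who lives in $u$ and has exit $v$ has **exit queue** $(i+1,v,u)$. The exit queue is empty if he has no exit or if $i=\ell$.

**Step 3 (proposals).** Go through the layers in increasing order, and serve, without an offer, each member who has not yet been served. A member $a$ is **served**, with at most one offer, as follows.

1. Remove $a$ from his queue, if he is in one. His **fallback** is the best among his guards and the agent making the offer.
2. While his exit queue contains someone he prefers to his fallback, let $c$ be the *first* member of that queue and do the following.
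   - Serve $c$. Give $c$ an offer from $a$ if and only if $a$ prefers $c$ to his fallback.
   - If $c$ takes $a$, then $a$ takes $c$, and the service of $a$ ends.
   - Otherwise, if $c$ prefers $a$ to the agent he took, leave the loop.
3. After the loop, $a$ takes his fallback.

**Step 4 (matches).** Members who took each other are matched. An active member who took a guard is matched to that guard. Unused guards are available for later batches.

After the last batch, the unmatched men and women of the group are paired in order of index.

**Proposition 1.** *For every fixed group, forecast and collection of labels, the guarded proposal rule is weakly group strategy-proof.*

The proof is in Appendix B.

## 4 Results: Possibilities and a lower bound

The first result is the main theorem.

**Theorem 1.** *There is a constant $C$ such that, for every $n$, some strategy-proof matching rule $\varphi$ on $\mathcal S_n$ satisfies*
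$$\beta(\varphi(P),P)\le C\,n^{2-1/400}\qquad\text{for every }P\in\mathcal S_n.$$

This rule divides the market into groups and applies the guarded proposal rule to each. The composition, forecast and labels of a group do not depend on the reports of its agents. The rule consults a fixed table, whose existence we prove by the probabilistic method.

If the designer may randomize, no table is needed and coalitions can be deterred as well.

**Theorem 2.** *There is a constant $C$ such that, for every $n$, some lottery over weakly group strategy-proof matching rules on $\mathcal S_n$ satisfies*
$$\mathbb E\,\beta(\varphi(P),P)\le C\,n^{2-1/400}\qquad\text{for every }P\in\mathcal S_n.$$

The lottery does not depend on the reports, and its outcome may be announced before they are submitted. Appendix C contains the estimate behind both theorems, and Appendix D completes their proofs.

Some instability must remain.

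**Proposition 2.** *Every strategy-proof rule on $\mathcal S_n$ has at least $\lfloor n/3\rfloor/4^6$ blocking pairs at some profile.*

*Proof.* Form $\lfloor n/3\rfloor$ blocks of three consecutive couples. Let each agent in a block rank its three opposite members first, in a uniformly random single-peaked order, followed by a fixed single-peaked continuation. Fix the preferences of the remaining agents.

If a block contains no blocking pair, it is matched internally and stably. No rule on $\mathcal S_3$ is stable and strategy-proof (Mandal, 2025, Corollary 1). Hence, whatever the reports outside a block, at least one of its $4^6$ profiles produces a blocking pair inside it. Summing expectations over the blocks proves the claim. ∎

## 5 Generalization: Trees with long paths

A preference is **single-peaked on a tree** if it declines along every path leading away from its peak (Demange, 1982). Its restriction to any path of the tree is single-peaked in the sense of Section 2.

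**Corollary 1.** *Suppose that each side is the node set of a tree containing a path with at least $n-k$ nodes. Then Theorems 1 and 2 hold for all preferences single-peaked on these trees, with the bound $Cn^{2-1/400}+2kn$.*

*Proof.* Apply the theorems to paths with exactly $n-k$ nodes, and match the other agents in a fixed way. At most $2kn$ pairs involve those agents. ∎

An extension of Theorem 1 to all trees would answer the question of Kuwahara and Sugano in full. To see this, let both trees be stars, let everyone rank the opposite center first, and fix the centers' preferences. The leaves can then be ranked arbitrarily. Under a strategy-proof rule, whether a leaf receives the center does not depend on how he ranks the leaves. Deleting the centers therefore gives a strategy-proof rule for unrestricted preferences, with at most two single agents and at most $2n$ additional blocking pairs.

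## 6 Concluding remarks

On rich and anonymous single-peaked domains, exact stability and strategy-proofness require top dominance. If a vanishing share of blocking pairs is tolerated, single-peakedness alone is enough.

The result is asymptotic. We have not optimized the exponent, and the bound is not informative at realistic market sizes. The optimal order of growth lies between $n$ and $n^{2-1/400}$. As in Mandal's model, every partner is acceptable, which matters because guards cannot refuse a match. We do not know whether a deterministic weakly group strategy-proof rule can achieve $o(n^2)$ blocking pairs on $\mathcal S_n$.

## Appendix A. Proof of Lemma 1

Use the coordinates $t(x,y)$ with $x$ a men's district. The map that sends $t$ to the vector with entries $h(y,x)/(h(x,y)+h(y,x))$ is continuous on $[0,1]^{L^2}$. Brouwer's theorem gives a fixed point, which solves (1).

Let $Z_{xy}(t)$ be the left side of (1) minus the right side. The quantity $t(x,y)h(x,y)$ depends only on $t(x,\cdot)$ and is nonincreasing in $t(x,z)$ for $z\ne y$. The same holds with the sides exchanged. Since $t(y,x)=1-t(x,y)$, the Jacobian of $Z$ has nonpositive off-diagonal entries. Furthermore,
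$$\sum_y t(x,y)h(x,y)=\frac1{dL}\sum_y t(x,y)+\Big(1-\frac1d\Big)\Big(1-\prod_y\big(1-p\,t(x,y)\big)\Big),$$
because both sides equal the probability of having a gate. This identity, applied to both sides of the market, shows that every column of the Jacobian sums to at least $2/(dL)$.

The average $J$ of the Jacobian along a segment has the same two properties. Hence, for every vector $s$,
$$\|Js\|_1\ge\sum_j\Big(J_{jj}-\sum_{i\ne j}|J_{ij}|\Big)|s_j|\ge\frac2{dL}\|s\|_1.$$
It follows that $\|t-t'\|_1\le (dL/2)\,\|Z(t)-Z(t')\|_1$, which gives uniqueness.

At fixed weights, passing from $\pi$ to $\pi'$ changes each $h(x,y)$ by at most $p\eta$. It therefore changes each $Z_{xy}$ by at most $p\eta$. Thus $\|t^\pi-t^{\pi'}\|_1\le (dL/2)L^2p\eta\le d^{16}\eta$. ∎

## Appendix B. Proof of Proposition 1

### B.1 Lemma B.1 and its proof

**Lemma B.1.** *Fix the guards, the territories, the preferences of the members other than $a$, and the queues at the moment $a$ is served.*

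*(a) There is a set $E$ of at most one agent, independent of $a$'s preference and offer, such that $a$ takes the best among $E$, his guards and the agent making the offer.*

*(b) If $a$ has an offer and does not take it, then he takes the same agent and leaves the same queues as he would without the offer.*

*Proof.* We use downward induction on the layer. The claim is immediate when the exit queue is empty, as it is in layer $\ell$.

Call the first member $c$ of the exit queue **willing** if he prefers $a$ to the agent he would take when served without an offer. By induction, an unwilling member takes the same agent and leaves the same queues with or without an offer, and the loop continues. A willing member takes $a$ if he has an offer, and otherwise ends the loop.

Imagine serving the members of the exit queue until a willing member $e$ appears. This sequence does not depend on $a$'s preference or offer. Let $E=\{e\}$, or $E=\emptyset$ if no willing member appears.

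If $a$ prefers $e$ to his fallback, the loop continues until it reaches $e$, because $e$ is still in the queue. Then $a$ and $e$ take each other. In every other case, $a$ takes his fallback. This proves (a).

For (b), suppose first that $a$ takes $e$. With or without the offer, he serves the same unwilling members and then serves $e$ with an offer. If instead he takes a guard, that guard is his fallback in both cases, and the two services coincide. ∎

### B.2 Completion of the proof of Proposition 1

Suppose that all members of a coalition gain by a deviation. We compare the truthful run of the rule with the deviating run.

Reports are read only from active members. If no coalition member is ever active in the truthful run, the runs coincide, which is impossible. Consider the first batch with active coalition members, and call them the *deviators*. This batch has the same active members and guards in both runs. All its other members act on the same preferences in both runs.

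By single-peakedness, every agent outside a deviator's true territory is no better for him than one of his guards. Truthfully, he does at least as well as with his best guard. If he reports another territory, he receives a guard or an agent in that territory. So every deviator reports his true territory, and the initial queues agree in the two runs.

Let $a_0$ be the deviator whose service ends first in the truthful run. Let $a_1$ be the member who served him, let $a_2$ be the member who served $a_1$, and so on, up to a member $a_k$ whose service was started directly by Step 3. We say that $a_i$ *takes a new offer* if he takes an offer from $a_{i+1}$ in the deviating run and had no offer in the truthful run. This requires $i<k$.

**Claim B.1.** *Some $a_i$ takes a new offer.*

The runs agree until the service of $a_k$ begins. For $i\ge1$, the members whom $a_i$ truthfully served before $a_{i-1}$ were unwilling, and their services involved no deviator. Apply Lemma B.1 at the deviating profile. These members remain unwilling and leave the same queues, whether or not they now receive offers. Consequently, either some $a_i$ leaves his loop before reaching $a_{i-1}$, or $a_0$ is served with the same queues as before.

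In the first case, $a_i$ takes his fallback. If he is a deviator, he gains, so this fallback is a new offer. If he is not, he can stop earlier only because his fallback has improved, so again it is a new offer.

In the second case, no other deviator is served during the truthful service of $a_0$. That service would therefore be repeated if $a_0$ acted truthfully and had his old offer, if any. By Lemma B.1(a), his guards, his old offer and the set $E$ give him nothing better than his truthful partner. Since he gains, he takes a new offer. This proves the claim.

**Claim B.2.** *If $a_i$ takes a new offer, then $a_{i+2}$ exists and takes a new offer.*

Truthfully, $a_{i+1}$ made no offer to $a_i$, so he prefers his old fallback to $a_i$. He now receives $a_i$, and hence is not a deviator. Since he now makes the offer, his fallback has worsened. His guards are unchanged, so his old fallback was an offer from $a_{i+2}$, which is now withheld.

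Thus $a_{i+1}$ prefers $a_{i+2}$ to the agent he takes. As a result, $a_{i+2}$ leaves his loop and takes his fallback. If $a_{i+2}$ is a deviator, he gains, so this fallback is a new offer. If he is not, he withholds his old proposal only because his fallback has improved, so again it is a new offer. This proves the claim.

The two claims contradict the finiteness of $k$. ∎

## Appendix C. An estimate for the guarded proposal rule

### C.1 Costs and summaries

Given weights $t$ and a matching $\mu$, define the **cost** of an agent $a$ in district $x$ by
$$c_a(t)=\frac1L\sum_y t(x,y)\,\mathbf 1\big[\,y\text{ contains an agent whom $a$ prefers to }\mu(a)\,\big]\in[0,1].$$
Charge a blocking pair from districts $x$ and $y$ to its two members, in the shares $t(x,y)$ and $t(y,x)$. Each district has $n/L$ agents, so for any weights
$$\beta(\mu,P)\le n\sum_a c_a(t).\tag{2}$$

The **summary** of a preference is its restriction to the $2L$ endpoints of the opposite districts. There are at most $2^{2L}$ summaries. The worst member of a district is an endpoint, and so is its best member unless the district contains the peak. The peak lies in the district of the best endpoint. Hence the summary of $Q$ determines
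$$\theta_y(Q)=\big(U_Q(y),\ \mathbf 1[\tau(Q)\text{ is to the left of }y]\big).$$
Since $U_Q(y)$ is an interval of districts, $\theta_y$ takes at most $2L^2$ values.

For forecasts $\pi$ and $\pi'$, let $\delta_u$ be the sum over $y$ of the $\ell^1$ distances between the distributions of $\theta_y$ under $\pi_u$ and $\pi'_u$. Let $\delta(\pi,\pi')$ be the average of $\delta_u$ over the $2F$ streets. This distance satisfies the triangle inequality.

A nonempty set $V$ of couples is **even** if it has the same number of agents in every street. Let $P^V$ be the forecast that lists the preferences of these agents at the profile $P$.

### C.2 Proposition C.1 and its proof

**Proposition C.1.** *Fix a profile $P$, a forecast $\pi$, an even set $V$ and $\rho\in(0,1]$. Put $N=\rho|V|$ and $\delta=\delta(P^V,\pi)$. Let each couple of $V$ join the group $G$ independently with probability $\rho$, draw the labels independently, and run the guarded proposal rule. There is a function $\Delta\ge0$ of these draws such that:*

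*(a) for every realization, $\sum_{a\in G}c_a(t^\pi)=O\big(N/d+d^4\delta N+d^{54}\Delta\big)$;*

*(b) $\mathbb E\Delta\le3\sqrt{|V|F}$;*

*(c) changing the draws of one couple changes $\Delta$ by at most $2$, and labels outside $G$ do not affect it;*

*(d) $\Delta$ depends on the preferences in $P$ and $\pi$ only through their summaries.*

*Proof.* Write $t=t^\pi$.

**Step 1: Definitions.** Consider an agent with a preference and a set of gates. His **favorite gate** is the one in the highest-ranked district. His **target** is its door $v^-$ if his peak is to the left of that district, and its door $v^+$ otherwise.

He is a **receiver** if his target is $v^-$ and his coin shows "right", or if his target is $v^+$ and his coin shows "left". Otherwise he is a **proposer**. Given the target, the two roles are equally likely. An agent without gates has no target and no role.

Two districts are *separated* if he prefers every member of one to every member of the other. He is **clear** if his peak's district contains no gate and his gate districts are pairwise separated.

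Leave aside the peak's district. Districts on the same side of the peak are separated. In a pair that is not separated, the best member of one district is ranked between the best and worst members of the other, and the former district determines the latter. So there are at most $L$ such pairs. For every preference,
$$\Pr[\text{not clear}]\le p+Lp^2\le2d^{-5}.\tag{3}$$

For an agent $a$ in district $x$, put
$$\hat c_a=\frac1L\sum_y t(x,y)\,\mathbf 1\big[\,a\text{ has no gate in }U_{P_a}(y)\cup\{y\}\,\big].$$
Separating the two ways of drawing gates gives
$$\mathbb E\hat c_a\le\frac1d+\frac1{pL}\sum_y p\,t(x,y)\prod_{z\in U_{P_a}(y)}\big(1-p\,t(x,z)\big)\le\frac2d,\tag{4}$$
because the terms of the last sum are probabilities of disjoint events.

**Step 2: The function $\Delta$.** Consider the following statistics of $G$:

1. the number of agents, and the number of members of each batch;
2. for each street, the number of reserves in it and the number of agents having it as a post;
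3. the number of agents who are not clear under their own preference or under their model preference;
4. the sum of $\hat c_a$;
5. for each set $X$ of streets, each batch, layer and role, and each pair $(u,v)$, the number of such members who live in $u$ and would have target $v$ if $X$ were the set of closed streets.

Let $\Delta$ be the largest absolute deviation of any of these statistics from its mean. There are at most $2^{3F}$ statistics. Each is a sum of $|V|$ independent terms in $[0,2]$, one for each couple, and each depends on preferences only through summaries. This gives (c) and (d). Hoeffding's bound on moment generating functions gives
$$\mathbb E\Delta\le\sqrt{2|V|\ln(2\cdot2^{3F})}\le3\sqrt{|V|F},$$
which is (b).

If $\Delta>N/d^{54}$, then $G$ has at most $2N+\Delta\le3d^{54}\Delta$ agents, and (a) holds. From now on, assume that $\Delta\le N/d^{54}$.

**Step 3: Demands nearly balance.** For $u\subset x$ and $v\subset y$, put
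$$f(u,v)=t(x,y)\,h(u,y)\,\nu_{xy}(v)=\frac{t(x,y)}{K\,h(y,x)}\,h(u,y)\,h(v,x).$$
By (1), $f(u,v)=f(v,u)$.

Let $f_X(u,v)$ be the probability that a uniformly chosen agent of $V$ in street $u$ has target $v$, when he acts on his own preference if he has no post in $X$ and on his model preference otherwise. We claim that, for every $X$,
$$\sum_v|f_X(u,v)-f(u,v)|\le\delta_u+4\kappa.\tag{5}$$

For $v\subset y$, the probability of having target $v$ and no post in $X$ depends on the preference only through $\theta_y$. These probabilities sum to at most one over $v\subset y$. Hence letting the agent always act on his model preference changes $f_X(u,\cdot)$ by at most $\delta_u$ in $\ell^1$.

After this change, his favorite gate is in $y$ with probability $t(x,y)h(u,y)$, independently of the variable $\xi$ that places the gate. Each of $\xi-\kappa$ and $\xi+\kappa$ is uniform on a subinterval of $[0,1)$ of length $1-2\kappa$. So each door has a distribution within $\ell^1$ distance $4\kappa$ of $\nu_{xy}$. This proves (5).

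**Step 4: Few guards are taken.** For a clear member, no gate lies between his peak and his favorite gate. His target is therefore a door of his territory. It is his entrance if he is a receiver, and his exit if he is a proposer. He prefers everyone in his target to the guard at his favorite gate. He prefers that guard to his other guards and to everyone in the other door of his territory. Two consequences follow.

- A clear receiver serves nobody. He is willing, in the sense of Lemma B.1, whenever another member serves him.
- A clear proposer is never willing. He makes offers until one is taken or his exit queue is empty.

Fix a batch and a queue $(i+1,v,u)$ with $0\le i\le\ell$, treating layers $0$ and $\ell+1$ as empty. Let $S$ be the number of clear proposers who have it as their exit queue, and let $T$ be the number of clear receivers in it. Let $I$ be the number of members who are not clear and either belong to it or have it as their exit queue.

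If all $S$ proposers are taken, at least $S-I$ of them are taken by clear receivers. Otherwise, the queue is emptied by members of layer $i$, since Step 3 of the rule starts services in layer $i+1$ directly only after all of layer $i$ has finished. Every member serves at most one willing agent, so in this case at least $T-I$ clear receivers are matched to clear proposers. In both cases, at most $|S-T|+2I$ of these $S+T$ agents take a guard.

Let $\hat S$ and $\hat T$ be the corresponding statistics in item 5, evaluated at the batch's actual set of closed streets. They also count members who are not clear. Let $I^*$ be the total number of such members, and let $Y$ be the total number of guards taken. Each member is associated with at most two queues, so
$$Y\le\sum|\hat S-\hat T|+6I^*,$$
where the sum is over batches and queues. By (3) and item 3, $I^*=O(N/d^5)$.

Put $\lambda=(1-1/d)N/(2FB\ell)$. For a fixed $X$ and $1\le i<\ell$, the means of $\hat S$ and $\hat T$ are $\lambda f_X(u,v)$ and $\lambda f_X(v,u)$. For $i=0$ and $i=\ell$, one of the two statistics is zero. By (5) and the symmetry of $f$, the absolute differences of the means sum, within a batch, to at most
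$$4F\ell\lambda(\delta+4\kappa)+4F\lambda\le\frac{2N}{B}\Big(\delta+4\kappa+\frac1\ell\Big).$$

This bound holds for every $X$, and $\Delta$ controls all sets $X$ at once. It therefore does not matter that the closed streets depend on earlier batches. The sum involves at most $4B\ell F^2=4d^{49}$ statistics, each within $N/d^{54}$ of its mean. We conclude that
$$Y=O(\delta N+N/d^5).\tag{6}$$

**Step 5: Few members are proxies.** Each street starts with at least $N/d^{15}-N/d^{54}$ reserves, and each batch has at most $3N/d^{16}$ members. A street closes only after at least $N/(2d^{15})$ of its reserves have been taken. So at most $2d^{15}Y/N$ streets ever close.

An agent has a given opposite street as a post with probability at most $p\kappa/(1-2\kappa)\le2d^{-11}$. Each street is therefore a post for at most $3N/d^{11}$ agents of $G$. By (6), the number of proxies is at most
$$6d^4Y=O(d^4\delta N+N/d).$$

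**Step 6: The total cost.** There are $O(N/d)$ reserves, and each reserve or proxy has cost at most one. An agent without gates has $c_a(t)\le\hat c_a$.

Now let $a$ be active, with favorite gate in $y$. His partner is at least as good as the worst member of $y$. The agents whom he prefers to that member form an interval. The districts contained in this interval are those in $U_{P_a}(y)$, which are exactly the ones counted in $\hat c_a$. At most two other districts meet the interval. Hence $c_a(t)\le\hat c_a+2/L$.

By (4) and item 4, the active agents and the agents without gates have total cost $O(N/d)$. Together with Step 5, this proves (a). ∎

## Appendix D. Proofs of Theorems 1 and 2

### D.1 Lemma D.1 and its proof

Assign to each couple a point $(\alpha_1,\alpha_2)\in\mathbb F_q^2$, so that all points occur equally often in each street. Fix $D$ distinct elements of $\mathbb F_q$, called *slopes*. For a slope $s$ and $r\in\mathbb F_q$, the couples with $\alpha_1+s\alpha_2=r$ form a **pool**.

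There are $qD$ pools. Each is even and has $n/q$ couples, and each couple belongs to $D$ pools. Let $P^{\mathrm{all}}$ be the forecast that lists the preferences of the whole market.

**Lemma D.1.** *At every profile, the average of $\delta(P^V,P^{\mathrm{all}})$ over the pools $V$ is at most $2d^{-5}$.*

*Proof.* Consider a subset of a street, with density $\sigma$ in the street and density $\sigma_V$ in the part of the street belonging to $V$. For a uniform agent of the street, the variables $\alpha_1+s\alpha_2$ are uniform and pairwise independent. The spaces of mean-zero functions of these variables are therefore mutually orthogonal.

Apply Bessel's inequality to the indicator of the subset. It shows that the average of $(\sigma_V-\sigma)^2$ over the pools is at most $\sigma/D$. Hence the average of $|\sigma_V-\sigma|$ is at most $\sqrt{\sigma/D}$.

Use this for each of the at most $2L^2$ level sets of $\theta_y$. By the Cauchy–Schwarz inequality, their contributions sum to at most $\sqrt{2L^2/D}$. Summing over $y$ gives $\sqrt2L^2/\sqrt D\le2d^{-5}$. ∎

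### D.2 Completion of the proof of Theorem 2

Draw a uniform pool $V$ and independent labels. Match the two members of each couple in $V$ to one another. Apply the guarded proposal rule to all remaining couples, with the forecast $P^V$.

Fix the draws. Agents in $V$ have fixed partners, so they belong to no coalition whose members all gain. Any other coalition leaves the forecast unchanged. By Proposition 1, the rule is weakly group strategy-proof.

The complement $V^c$ is even, and $\delta(P^{V^c},P^{\mathrm{all}})\le\delta(P^V,P^{\mathrm{all}})$. Apply Proposition C.1 to $V^c$ with $\rho=1$. By Lemma D.1, $\mathbb E\delta\le4d^{-5}$. Also $d^{54}\,\mathbb E\Delta\le3d^{61}\sqrt n=O(n/d)$. The agents in $V$ have total cost at most $2n/q$.

The expected total cost is thus $O(n/d)$. By (2), the expected number of blocking pairs is $O(n^2/d)$. ∎

### D.3 Completion of the proof of Theorem 1

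We use two standard results.

- **McDiarmid's inequality** (McDiarmid, 1989). Suppose that a function of $n$ independent variables changes by at most $b$ when one variable changes. Then it exceeds its mean by at least $s$ with probability at most $\exp(-2s^2/(nb^2))$.
- **The Lovász local lemma** (Alon and Spencer, 2016, Chapter 5). Consider finitely many events determined by independent variables. Suppose that each has probability at most $\varepsilon$ and shares variables with at most $k$ of the events, including itself. If $\mathrm e\,\varepsilon k\le1$, then with positive probability none occurs.

**Seeds.** A *seed* for a couple consists of one of its $D$ pools and a label for each of its two agents. Given seeds for all couples, let $G_V$ be the set of couples whose seed names the pool $V$. These groups partition the market.

Let $\pi^V$ be obtained from $P^{\mathrm{all}}$ by replacing the entry of every agent in $V$ with the left-to-right ranking. Match each $G_V$ by the guarded proposal rule with forecast $\pi^V$.

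Let $t^*$ be the balanced weights of $P^{\mathrm{all}}$. The forecast $\pi^V$ changes at most a fraction $1/q$ of each list. By Lemma 1, its weights differ from $t^*$ by at most $1/d$. Moreover, $\delta(\pi^V,P^{\mathrm{all}})\le2L/q$.

Let $\Delta_V$ be the function given by Proposition C.1 for $V$, $\pi^V$ and $\rho=1/D$, and put $\Phi=\sum_V\Delta_V$. Summing part (a) over the pools and using Lemma D.1, we obtain, for all seeds,
$$\sum_a c_a(t^*)=O\big(n/d+d^{54}\Phi\big).\tag{7}$$

By part (d), $\Phi$ depends only on the seeds and the profile of summaries. By part (c), changing one seed changes $\Phi$ by at most $4$. For independent random seeds, part (b) gives
$$\mathbb E\Phi\le3qD\sqrt{nF/q}\le5d^{123}\sqrt n\le\frac{n}{2d^{55}}.$$
McDiarmid's inequality now shows that, for each profile of summaries,
$$\Pr\big[\Phi>n/d^{55}\big]\le\exp\Big(-\frac{n}{32d^{110}}\Big).\tag{8}$$

**The table.** Let $\Gamma(i)$ be the union of the pools containing couple $i$. It has at most $Dn/q$ couples, and $j\in\Gamma(i)$ if and only if $i\in\Gamma(j)$.

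A *table* contains one seed for each couple $i$ and each assignment of summaries to the agents outside $\Gamma(i)$. A table defines a deterministic rule: look up each couple's seed from the reported summaries, and then match the groups as above.

**Every table gives a strategy-proof rule.** Let $a$ belong to couple $i$. His report does not affect the seed of any couple in $\Gamma(i)$. It therefore affects neither the pool $V$ named by his seed, nor the group $G_V$, nor the labels in that group. It does not affect $\pi^V$ either, because he belongs to $V$. He thus faces a guarded proposal rule with a fixed group, forecast and labels. By Proposition 1, he cannot gain by misreporting.

**Some table works at every profile.** Fill the table with independent random seeds. For each profile of summaries, consider the event that $\Phi>n/d^{55}$. This event depends on $n$ distinct entries of the table, so (8) bounds its probability.

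An entry for couple $i$ fixes all summaries outside $\Gamma(i)$. The number of summary profiles that use it is therefore at most
$$\big(2^{2L}\big)^{2Dn/q}\le2^{4n/d^{111}}.$$
So each event shares entries with at most $n\,2^{4n/d^{111}}$ events. Since $d$ is large and $d^{400}/2\le n\le(d+1)^{400}$,
$$\mathrm e\cdot n\,2^{4n/d^{111}}\cdot\exp\Big(-\frac{n}{32d^{110}}\Big)\le1.$$

By the local lemma, some table satisfies $\Phi\le n/d^{55}$ at every profile. By (7) and (2), its rule has $O(n^2/d)=O(n^{2-1/400})$ blocking pairs at every profile. ∎
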